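\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title[Rotation Numbers as Birkhoff Averages]
{Rotation Numbers of Random Circle Maps\\ as Birkhoff Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rotation number, random circle maps, random differential
equations, ergodic theorem}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Lu on the existence
and continuous dependence of rotation numbers of random dynamical
systems on the circle. We write down a random rigid rotation whose
orbits follow those of the given system up to a logarithmic error,
and apply Birkhoff's theorem to its angle. The application to analytic
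conjugacy is also included.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that the main theorem of Li and Lu \cite{LL} on
random circle maps reduces, by one explicit formula, to the case of
rigid rotations.

Let $\theta$ be a measure preserving map, not necessarily invertible,
of a probability space $(\Omega,\mathcal F,\PP)$, and let
$S^1=\R/2\pi\Z$. We describe a random map of $S^1$ by its lift, a
measurable function $\varphi:\R\times\Omega\to\R$ such that
\begin{itemize}
\item[(1)] $\varphi(x+2\pi,\omega)=\varphi(x,\omega)+2\pi$;
\item[(2)] $\varphi(x,\omega)$ is nondecreasing in $x$;
\item[(3)] $\varphi(x,\cdot)\in L^1(\Omega,\mathcal F,\PP)$.
\end{itemize}
Its iterates are $\phi(0,\omega)x=x$ and
$\phi(n+1,\omega)x=\varphi(\phi(n,\omega)x,\theta^n\omega)$.
We write $L^1(\Omega,M(S^1))$ for the set of all such $\varphi$. Those
which are almost surely continuous in $x$ form the subset
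$L^1(\Omega,H(S^1))$, which carries the distance
\[
d(\varphi_1,\varphi_2)=\int_\Omega\sup_{x\in\R}
|\varphi_1(x,\omega)-\varphi_2(x,\omega)|\,d\PP .
\]

The theorem in question is the following.

\begin{thmA}[Li and Lu]
Let $\varphi\in L^1(\Omega,M(S^1))$.
\begin{itemize}
\item[(i)] {\bf Existence of Rotation Number:} There are a forward
invariant set $\tilde\Omega$ of full measure and an integrable function
$\rho$ on $\tilde\Omega$, with $\rho\circ\theta=\rho$, such that
\[
\lim_{N\to\infty}\frac{\phi(N,\omega)x}{2\pi N}=\rho(\omega)
\quad\text{for all }x\in\R,\ \omega\in\tilde\Omega .
\]
If $\theta$ is ergodic, $\rho$ is constant.
\item[(ii)] {\bf Continuous Dependence:} The map $\varphi\mapsto\rho$
is continuous from $L^1(\Omega,H(S^1))$ to $L^1(\Omega,\mathcal F,\PP)$.
\item[(iii)] {\bf Compact Metric Space:} Suppose that $\Omega$ is a
compact metric space, that $\varphi$ and $\theta$ are continuous, and
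that $\PP$ is the only $\theta$-invariant probability measure. Then the
limit in {\rm(i)} exists for all $x\in\R$ and all $\omega\in\Omega$,
and it is a constant.
\item[(iv)] {\bf Random ODE on the Circle:} The corresponding
statements, listed in Theorem~\ref{ode}, hold for
$\dot x=f(x,\theta^t\omega)$.
\end{itemize}
\end{thmA}

For a random rigid rotation $x\mapsto x+g(\omega)$, these are the usual
ergodic theorems for the function $g$. Given any $\varphi$, we put
$a_n(\omega)=\phi(n,\omega)0$ and define
\begin{equation}\label{g}
g=a_1+\sum_{n=1,2,4,8,\dots}\frac{b_n}{2n},
\qquad b_n=a_{2n}-a_n-a_n\circ\theta^n .
\end{equation}
A telescoping sum shows that the $N$-th iterates of $\varphi$ and of
$x\mapsto x+g(\omega)$ differ by $O(\log N)$, uniformly in $x$,
$\omega$ and $\varphi$. The series converges uniformly, so $g$
inherits from $\varphi$ its integrability, its continuity in $\omega$,
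and its continuous dependence on the system. These three properties
give (i), (iii) and (ii), respectively.

Li and Lu apply Theorem A to the translation
$\theta\omega=\omega+2\pi\alpha$ of the torus
$\Omega=\R^{m-1}/2\pi\Z^{m-1}$. Let
$U_r=\{z\in\mathbb C^m:|\mathrm{Im}\,z_j|<r\text{ for all }j\}$. Let
$\mathcal A_r$ be the space of bounded holomorphic functions on $U_r$
that are real on $\R^m$ and $2\pi$-periodic in each variable, with the
supremum norm $\|\cdot\|_r$.

\begin{thmB}[Li and Lu]
Given $C,\nu,r>0$ and $m$, there is $\epsilon>0$ with the following
property. Let $p\in\mathcal A_r$ and $\|p\|_r<\epsilon$. Assume that
\begin{itemize}
\item[(1)] $\varphi(x,\omega)=x+2\pi\rho+p(x,\omega)$ has rotation
number $\rho$;
\item[(2)] $\mu=(\rho,\alpha)$ satisfies
$|e^{2\pi i\langle\mu,k\rangle}-1|>C|k|^{-\nu}$ for all
$k\in\Z^m\setminus\{0\}$, where $|k|=|k_1|+\dots+|k_m|$.
\end{itemize}
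Then there is a real analytic $H(x,\omega)=x+u(x,\omega)$, with $u$
$2\pi$-periodic in each variable and $H_x>0$, such that
$H(x+2\pi\rho,\theta\omega)=\varphi(H(x,\omega),\omega)$.
\end{thmB}

Rotation numbers over uniquely ergodic systems were introduced by
Johnson and Moser \cite{JM} and Herman \cite{Herman}. The proof of
Theorem A in \cite{LL} uses Kingman's subadditive ergodic theorem for
(i), compactness and stability of random invariant measures for (ii),
and the invariant measures of the skew product for (iii). For
homeomorphisms over an ergodic base, existence is derived from
Birkhoff's theorem by Gorodetski and Kleptsyn
\cite[Proposition A.1]{GK}. For recent results that take existence as
their starting point, see Duarte, Gorodetski and Kleptsyn \cite{DGK}
and Li and Lloyd \cite{LiLloyd}.

The work closest to our argument concerns almost additive sequences of
continuous functions. For such a sequence $(a_N)$, the Birkhoff sums of
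$a_n/n$ approximate $a_N$ within $\varepsilon N$ when $n$ is large and
$N$ is much larger; see Feng and Huang \cite[Proposition A.5]{FH}.
Cuneo \cite{Cuneo} deduced from this that a single function achieves an
error $o(N)$. His function is obtained as a limit in a quotient Banach
space. Formula \eqref{g} gives such a function directly, with no need
for the approximation theorem, for a second limit, or for estimates of
unbounded boundary terms, and its dependence on $\varphi$ can be read
off. When $\Omega$ is a point, \eqref{g} is the familiar doubling
series for $\lim 2^{-k}a_{2^k}$, as used by Hyers \cite{Hyers}. We have
not found \eqref{g} over a general base, or the logarithmic estimate,
in the literature.

The paper is arranged as follows. Section 2 proves parts (i)--(iii) of
Theorem A, and Section 3 proves part (iv). Section 4, on which nothing
else depends, proves Theorem B by a known Newton scheme. Our claim of a
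new proof concerns Theorem A only.

\section{\bf Rotation Numbers of Random Circle Maps}

In this section, we compare $\varphi$ with the rotation by $g$ and
deduce the first three parts of Theorem A. We use two classical facts
about the averages $\frac1N\sum_{j=0}^{N-1}G\circ\theta^j$ of an
integrable function $G:\Omega\to\R$; see \cite{Krengel,Walters}.

\begin{itemize}
\item[(E1)] (Birkhoff) The set where the averages have a finite limit
$G^*$ is invariant and of full measure. The function $G^*$ is
invariant, and $\|G^*\|_{L^1}\le\|G\|_{L^1}$. If $\theta$ is ergodic,
then $G^*=\int G\,d\PP$ almost surely.
\item[(E2)] If $\Omega$ is a compact metric space, $\theta$ and $G$ are
continuous, and $\PP$ is the only invariant probability measure, then
the averages converge uniformly to $\int G\,d\PP$.
\end{itemize}
To see (E2), take the uniform measures on any sequence of orbit
segments whose lengths tend to infinity. All their weak limit points
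are invariant, so they converge to $\PP$.

Monotonicity enters only through Poincar\'e's inequality
\begin{equation}\label{osc}
|\phi(n,\omega)x-x-a_n(\omega)|\le2\pi .
\end{equation}
By periodicity it is enough to check this for $0\le x<2\pi$, and then
both $x$ and $\phi(n,\omega)x-a_n(\omega)$ lie in $[0,2\pi]$. Since
$a_{2n}(\omega)=\phi(n,\theta^n\omega)a_n(\omega)$, it follows that
$|b_n|\le2\pi$. Thus the series \eqref{g} converges uniformly, and
$|g-a_1|\le2\pi$.

\begin{lemma}\label{main}
For all $x\in\R$, $\omega\in\Omega$ and $N\ge1$,
\[
\Big|\phi(N,\omega)x-x-\sum_{j=0}^{N-1}g(\theta^j\omega)\Big|
\le2\pi(3+\log_2N).
\]
\end{lemma}

\begin{proof}
Let $x_j=\phi(j,\omega)x$ and
$e_n(j)=a_n(\theta^j\omega)-(x_{j+n}-x_j)$. By \eqref{osc},
$|e_n(j)|\le2\pi$. The terms $x_j$ cancel in $b_n$, so that
$b_n(\theta^j\omega)=e_{2n}(j)-e_n(j)-e_n(j+n)$, that is,
\[
\frac{b_n(\theta^j\omega)}{2n}
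=\Big(\frac{e_{2n}(j)}{2n}-\frac{e_n(j)}{n}\Big)
+\frac{e_n(j)-e_n(j+n)}{2n}.
\]
Sum over $n=1,2,4,\dots$. The terms in parentheses telescope to
$-e_1(j)$, and we obtain
\[
g(\theta^j\omega)=x_{j+1}-x_j
+\sum_{n=1,2,4,\dots}\frac{e_n(j)-e_n(j+n)}{2n}.
\]
Now sum over $0\le j<N$. For each $n$, only $2\min(n,N)$ of the terms
$e_n(\cdot)$ survive. Hence
\[
\Big|\sum_{j=0}^{N-1}g(\theta^j\omega)-(x_N-x_0)\Big|
\le2\pi\sum_{n=1,2,4,\dots}\min\Big(1,\frac Nn\Big)
\le2\pi(3+\log_2N),
\]
because at most $1+\log_2N$ indices have $n\le N$, and the others
contribute at most $2$.
\end{proof}

\begin{prop}[Existence of Rotation Numbers]
Part {\rm(i)} of Theorem A holds, with $\rho=g^*/2\pi$.
\end{prop}

\begin{proof}
Since $|g-\varphi(0,\cdot)|\le2\pi$, the function $g$ is integrable.
Divide the inequality of Lemma~\ref{main} by $2\pi N$ and apply (E1).
For $\tilde\Omega$ take the set where $g^*$ exists or, in the ergodic
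case, the set where it equals $\int g\,d\PP$.
\end{proof}

\begin{prop}[Continuous Dependence]\label{cont}
The maps $\varphi\mapsto g$ and $\varphi\mapsto\rho$ are continuous
from $L^1(\Omega,H(S^1))$ to $L^1(\Omega,\mathcal F,\PP)$.
\end{prop}

\begin{proof}
Let $d(\varphi^i,\varphi)\to0$, and mark the quantities belonging to
$\varphi^i$ with the index $i$. It suffices to find, in any
subsequence, a further one along which $g^i\to g$. We may therefore
assume that, almost surely,
$\varphi^i(\cdot,\omega)\to\varphi(\cdot,\omega)$ uniformly and the
limit is continuous. Almost surely the same then holds at all the
points $\theta^n\omega$. From
$a^i_{n+1}(\omega)=\varphi^i(a^i_n(\omega),\theta^n\omega)$ we get by
induction that $a^i_n\to a_n$, and hence $b^i_n\to b_n$, almost surely.
As $|b^i_n-b_n|\le4\pi$, dominated convergence and (E1) give
\[
2\pi\|\rho^i-\rho\|_{L^1}\le\|g^i-g\|_{L^1}
\le d(\varphi^i,\varphi)
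+\sum_{n=1,2,4,\dots}\frac{\|b^i_n-b_n\|_{L^1}}{2n}\to0 .\qedhere
\]
\end{proof}

\begin{prop}[Compact Metric Space]
Part {\rm(iii)} of Theorem A holds, with
$\rho=\frac1{2\pi}\int g\,d\PP$.
\end{prop}

\begin{proof}
Each $a_n$ is continuous, hence so is the uniformly convergent sum $g$.
Apply Lemma~\ref{main} and (E2).
\end{proof}

\section{\bf Rotation Numbers of Random Differential Equations}

In this section, we apply Lemma~\ref{main} to the time-one map of
\begin{equation}\label{eq}
\dot x=f(x,\theta^t\omega).
\end{equation}
Here $(\theta^t)_{t\in\R}$ is a measurable flow preserving $\PP$. Let
$L^1(\Omega,C_L(S^1))$ be the space of measurable functions
$f(x,\omega)$, $2\pi$-periodic and Lipschitz in $x$, for which
\[
M(\omega)=\max\Big\{\sup_x|f(x,\omega)|,\
\mathrm{Lip}\,f(\cdot,\omega)\Big\}
\]
is integrable. Its norm is $\|f\|=\int\sup_x|f(x,\omega)|\,d\PP$.

By Fubini's theorem, $t\mapsto M(\theta^t\omega)$ is locally integrable
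for $\omega$ in an invariant set of full measure, and we restrict
$\Omega$ to this set. Then \eqref{eq} has unique global solutions
$x(t,x_0,\omega)$, and they form a measurable cocycle
\cite[Section 2.2]{LArnold}. Facts (E1) and (E2) hold for flows, with
the averages $\frac1T\int_0^TG\circ\theta^t\,dt$, for integrable $G$
that are locally integrable along every orbit. In this section $G^*$
denotes the limit of these averages.

\begin{theorem}\label{ode}
Let $f\in L^1(\Omega,C_L(S^1))$.
\begin{itemize}
\item[(i)] There are a flow-invariant set $\tilde\Omega$ of full measure
and a flow-invariant integrable function $\rho$ on it, constant if the
flow is ergodic, such that for all $x_0\in\R$ and
$\omega\in\tilde\Omega$,
\[
\lim_{T\to\infty}\frac{x(T,x_0,\omega)-x_0}{T}
=\lim_{T\to\infty}\frac1T\int_0^T
f(x(t,x_0,\omega),\theta^t\omega)\,dt=\rho(\omega).
\]
\item[(ii)] The map $f\mapsto\rho$ is continuous from
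$L^1(\Omega,C_L(S^1))$ to $L^1(\Omega,\mathcal F,\PP)$.
\item[(iii)] Suppose that $\Omega$ is a compact metric space, that the
flow and $f$ are continuous, that $M$ is bounded, and that $\PP$ is the
only invariant probability measure of the flow. Then the limit exists
for all $x_0$ and all $\omega$, and it is a constant.
\end{itemize}
\end{theorem}

In \cite[Theorem 3.1]{LL}, part (ii) is stated for the subspace of
those $f$ whose Lipschitz constants are essentially bounded.

\begin{proof}
Put $\varphi(x,\omega)=x(1,x,\omega)$ and
$\Lambda(\omega)=\int_0^1M(\theta^s\omega)\,ds$. The map $\varphi$ is
continuous and increasing in $x$, commutes with translation by $2\pi$,
and satisfies $|\varphi(x,\omega)-x|\le\Lambda(\omega)$. So
$\varphi\in L^1(\Omega,H(S^1))$ over $\theta^1$. Its function $g$
satisfies $|g|\le\Lambda+2\pi$.

Write $x_t=x(t,x_0,\omega)$, and let $T\ge1$ and $N=\lfloor T\rfloor$.
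For $0\le s\le1$, Lemma~\ref{main} at the point
$(x_s,\theta^s\omega)$ compares $x_{N+s}-x_s$ with
$\sum_{j<N}g(\theta^{j+s}\omega)$. Also
$|x_s-x_0|\le\Lambda(\omega)$ and
$|x_{N+s}-x_T|\le\Lambda(\theta^N\omega)$. Integrating over $s$, we get
\begin{equation}\label{flow}
\Big|x_T-x_0-\int_0^Ng(\theta^t\omega)\,dt\Big|
\le2\pi(3+\log_2N)+\Lambda(\omega)+\Lambda(\theta^N\omega).
\end{equation}

(i) The two quotients in the statement are equal by \eqref{eq}. Let
$\tilde\Omega$ be the set where $g^*$ and $M^*$ exist. On it
$\Lambda(\theta^N\omega)=\int_N^{N+1}M(\theta^t\omega)\,dt=o(N)$, so
\eqref{flow} gives the limit $\rho=g^*$. In the ergodic case, shrink
$\tilde\Omega$ to its part where $g^*=\int g\,d\PP$.

(ii) Let $\tilde f$ be a second vector field, and put
$\delta(\omega)=\int_0^1\sup_x|f-\tilde f|(x,\theta^s\omega)\,ds$, so
that $\int\delta\,d\PP=\|f-\tilde f\|$. The difference $y_t$ of the two
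solutions starting at the same point satisfies
\[
|y_t|\le\delta+\int_0^tM(\theta^s\omega)\min(|y_s|,2)\,ds,
\qquad 0\le t\le1 .
\]
Thus $|y_1|\le\delta+2\Lambda$, and $|y_1|\le\delta e^{\Lambda}$ by
Gronwall's inequality. For every $L>0$ it follows that
\[
d(\varphi,\tilde\varphi)\le e^L\|f-\tilde f\|
+2\int_{\{\Lambda>L\}}\Lambda\,d\PP .
\]
The last term depends only on $f$ and $L$, and tends to $0$ as
$L\to\infty$. Hence $f\mapsto\varphi$ is continuous. So is
$\varphi\mapsto g$ by Proposition~\ref{cont}, and so is $g\mapsto g^*$
by (E1).

(iii) Solutions depend continuously on parameters, so $\varphi$, and
with it $g$, is continuous. Since $\Lambda$ is bounded, \eqref{flow}
and (E2) give the limit $\int g\,d\PP$ everywhere.
\end{proof}

This completes the proof of Theorem A.

\section{\bf Analytic Conjugacy to a Rotation}

In this section, we prove Theorem B. We use the Newton scheme of Moser
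\cite{Moser} and Zehnder \cite{Zehnder}, in the form which corrects the
conjugacy additively; see de la Llave \cite{Llave}. The constant term
is controlled by the rotation number, as in V.~I.~Arnold \cite{VArnold}
and \cite{LL}.

We may assume that $\|p\|_r<r\le1$. Then $\varphi$ is increasing in
$x$ by Cauchy's estimate. Assumption (2) makes $\theta$ uniquely
ergodic, so the rotation number exists at every point by Theorem A.
Write $z=(x,\omega)$ and $Rz=z+2\pi\mu$. For $H=x+u$, we have to
annihilate
\[
E(u)=H\circ R-\varphi(H,\omega)=u\circ R-u-p(x+u,\omega).
\]

\begin{lemma}\label{zero}
If $u\in\mathcal A_s$ and $|u_x|\le1$ on $\R^m$, then $E(u)$ has a zero
in $\R^m$.
\end{lemma}

\begin{proof}
Otherwise $E(u)\ge2\beta$ or $E(u)\le-2\beta$ on $\R^m$, for some
$\beta>0$. In the first case, $H_x\le2$ gives
$\varphi(H(x,\omega),\omega)\le H(x+2\pi\rho-\beta,\theta\omega)$. By
iteration,
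$\phi(n,\omega)H(0,\omega)\le H(n(2\pi\rho-\beta),\theta^n\omega)$.
So the rotation number is less than $\rho$, contrary to (1). The second
case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\tau=\nu+m+1$, $\delta_n=2^{-n}r/16$ and $s_n=r/4+4\delta_n$. The
letter $K$ denotes constants depending only on $C,\nu,r,m$. Take
$\epsilon=\kappa\delta_0^{2\tau}$, where $\kappa\in(0,1)$ is small in
terms of these constants. We construct $u_n\in\mathcal A_{s_n}$ with
\begin{equation}\label{ind}
\|u_n\|_{s_n},\ \|\partial_xu_n\|_{s_n}\le\frac r4-4\delta_n,
\qquad \|E(u_n)\|_{s_n}\le\kappa\delta_n^{2\tau},
\end{equation}
starting from $u_0=0$.

Suppose $u_n$ is given. Drop the index $n$, and put $E=E(u)$ and
$J=1+u_x$, so that $|J-1|\le1/4$. Let $c$ be the mean of $E$ over the
real torus with the positive weight $1/(J\circ R)$. Then
$F=(c-E)/(J\circ R)$ has mean zero, and
$\|F\|_s\le3\kappa\delta^{2\tau}$. Its Fourier coefficients satisfy
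$|F_k|\le\|F\|_se^{-|k|s}$. By (2), the function
\[
w=\sum_{k\ne0}\frac{F_k\,e^{i\langle k,z\rangle}}
{e^{2\pi i\langle\mu,k\rangle}-1}
\]
belongs to $\mathcal A_{s-\delta}$, solves $w\circ R-w=F$, and obeys
\[
\|w\|_{s-\delta}\le C^{-1}\|F\|_s\sum_{k\ne0}|k|^\nu e^{-|k|\delta}
\le K\kappa\delta^{\tau+1}.
\]
Set $v=Jw$ and $u_{n+1}=u+v$. By Cauchy's estimate, $|v|$ and $|v_x|$
are at most $K\kappa\delta^\tau\le2\delta$ on
$U_{s-2\delta}=U_{s_{n+1}}$. This gives the first two bounds in
\eqref{ind} for $n+1$.

On this strip, the points $(H+tv,\omega)$, $0\le t\le1$, lie in
$U_{3r/4}$, where $|p_{xx}|\le K$. Hence
$Q=p(H+v,\omega)-p(H,\omega)-p_x(H,\omega)v$ satisfies
$|Q|\le K|v|^2$. Since $E_x=J\circ R-J-p_x(H,\omega)J$, we have
\[
E(u+v)=E+(J\circ R)(w\circ R-w)+E_xw-Q=c+(E_xw-Q).
\]
Cauchy's estimate gives $|E_x|\le\kappa\delta^{2\tau-1}$, so
$|E_xw-Q|\le K\kappa^2\delta^{2\tau}$. By Lemma~\ref{zero}, applied to
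$u+v$, the constant $c$ obeys the same bound. Therefore
\[
\|E(u_{n+1})\|_{s_{n+1}}\le K\kappa^2\delta^{2\tau}
\le\kappa(\delta/2)^{2\tau},
\]
which closes the induction.

Finally, $\|u_{n+1}-u_n\|_{r/4}\le2\delta_n$. So $u_n$ converges to some
$u\in\mathcal A_{r/4}$ with $|u_x|\le1/4$ and $E(u)=0$, and $H=x+u$ is
the required conjugacy.
\end{proof}

\end{document}
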